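\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Lacunary maximal functions of measures with slow Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duoandikoetxea and Rubio de Francia proved that the lacunary maximal operator of a compactly supported measure is bounded on $L^p$ for all $p>1$, provided the Fourier transform of the measure decays like a power. Seeger and Wright asked what remains true under weaker decay. We give a complete answer for the decay rates $(\log|\xi|)^{-a}$, in every dimension and including all endpoints.

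For $a>1/2$ the critical exponent is $1+1/(2a)$. At this exponent the weak type inequality always holds and the strong type inequality can fail. Below it, the dyadic averages of a function can diverge almost everywhere. For $a\le 1/2$ no finite exponent works, and even the Lebesgue density theorem can fail. For a wide class of subpolynomial rates we identify the optimal Orlicz class.

The counterexamples are measures with independent blocks of binary digits, drawn from a Sidon set that is invariant under doubling. Part I constructs them and derives the theorems from five propositions. Part II proves the four that concern these measures, and Part III proves the maximal inequality.
\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification.} Primary 42B25; Secondary 28A15, 28A80, 42A38.\\
{\it Key words and phrases.} Lacunary maximal function, differentiation of integrals, Rajchman measure, Sidon set.}

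\section{Introduction}

Given a compactly supported Borel probability measure $\mu$ on $\R^d$, let
\[
A_kf(x):=\int f(x+2^ky)\,d\mu(y),\qquad Mf:=\sup_{k\in\Z}A_k|f|.
\]
The operator $M$ is the {\em lacunary maximal operator} of $\mu$. We say that $\mu$ {\em differentiates} a class of functions if $A_kf\to f$ almost everywhere as $k\to-\infty$, for every $f$ in the class. All functions are Borel. By Fubini's theorem, changing $f$ on a null set changes the averages $A_kf$ only on a null set. This article determines how much of Lebesgue's differentiation theorem can be deduced from the size of
\[
\widehat\mu(\xi):=\int e(-\xi\cdot y)\,d\mu(y),\qquad e(t):=e^{2\pi it}.
\]

\subsection{On a question of Seeger and Wright}

A theorem of Duoandikoetxea and Rubio de Francia \cite{DR} states that if $\widehat\mu(\xi)=O(|\xi|^{-\varepsilon})$ for some $\varepsilon>0$, then $M$ is bounded on $L^p$ for all $p>1$. It contains the lacunary spherical maximal theorem \cite{Ca} as a special case.

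Seeger and Wright \cite[Section 1]{SW} raised two problems about this theorem; see also Wright's contribution to \cite{GOPSS}. The first concerns $p=1$. It is now known that power decay implies neither weak type $(1,1)$ nor boundedness from $H^1$ to $L^{1,\infty}$; see \cite{CHW,Zh,FWZ}. The second asks what can be said about $M$ when the decay hypothesis is relaxed. They studied it for arclength measure on convex plane curves, and characterized boundedness on $L^2$ in that setting.

We consider the second problem for arbitrary measures. For $a>0$, let $\cM_a$ be the class of compactly supported probability measures on $\R^d$ with
\[
|\widehat\mu(\xi)|\le C_\mu\bigl(\log(2+|\xi|)\bigr)^{-a}.
\]
On this scale the problem reads as follows:
\begin{equation}\label{question}
\text{\em For which $(a,p)$ is $M$ bounded on $L^p$ for every $\mu\in\cM_a$?}
\end{equation}
A square function gives boundedness on $L^2$ when $a>1/2$. In the other direction, the flat curves of \cite{SW} belong to $\cM_a$ and have unbounded maximal operators on $L^p$ for $p\le 1/a$. The obstruction there is the mass of $\mu$ near a supporting line. Cen and Wu \cite{CW} showed that this is not the only obstruction for convex curves, in one range of exponents below $2$ and another above $3$. Our first result answers \eqref{question}, together with its analogues for weak type and for differentiation.

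\begin{theorem}\label{thm1}
Let $d\ge1$ and $a>0$, and set $p_a:=1+\frac1{2a}$.
\begin{enumerate}[(a)]
\item Let $a>1/2$ and $\mu\in\cM_a$. Then $M$ is of weak type $(p_a,p_a)$ and is bounded on $L^p$ for $p>p_a$, and $\mu$ differentiates $L^{p_a}_{\rm loc}$.
\item Let $a>1/2$. There is $\mu\in\cM_a$ for which $M$ is unbounded on $L^{p_a}$. For the same $\mu$ there is a function $f\ge0$, supported in $[0,1]^d$ and belonging to $L^p$ for every $p<p_a$, such that
\begin{equation}\label{diverge}
\limsup_{k\to-\infty}A_kf(x)=\infty\quad\text{for almost every }x\in[0,1]^d.
\end{equation}
\item Let $a\le1/2$. There is $\mu\in\cM_a$ with the following property. For every $\varepsilon>0$ there is an open set $G\subset\R^d$ with $|G|<\varepsilon$ such that, for almost every $x\in\R^d$,
\[
x+2^k\supp\mu\subset G\quad\text{for infinitely many }k<0.
\]
In particular, $M$ is not of weak type $(p,p)$ for any $p<\infty$, and $\mu$ does not differentiate indicator functions.
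\end{enumerate}
Given $\eta>0$, the measures in (b) and (c) can be chosen so that $\mu(B(x,r))\le Cr^{d-\eta}$ for all $x$ and all $r\le1$.
\end{theorem}

\noindent{\em Remarks:}
\begin{enumerate}[1.]
\item For $1<p<\infty$, the answer to \eqref{question} is therefore: exactly when $a>1/2$ and $p>p_a$. The critical exponent tends to $2$ as $a\downarrow1/2$, and jumps to $\infty$ at $a=1/2$.
\item Boundedness in the open range $p>p_a$ follows from a familiar interpolation, of the kind used for rough singular integrals in \cite{GS,FGP}. Bourgain's summation argument \cite{Bo} then gives restricted weak type at $p_a$. We claim no novelty for these two facts. To our knowledge, the full weak type bound at $p_a$ and parts (b) and (c) are new.
\end{enumerate}

\subsection{The optimal Orlicz class}

Call a non-increasing function $\varphi:[1,\infty)\to(0,1]$ a {\em majorant} if $\varphi(1)=1$ and, as $t\to\infty$,
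\[
\varphi(t)\to0\quad\text{and}\quad t^\varepsilon\varphi(t)\to\infty\ \text{ for every }\varepsilon>0.
\]
Let $\cM(\varphi)$ be the class of compactly supported probability measures with $|\widehat\mu(\xi)|\le C_\mu\varphi(|\xi|)$ for $|\xi|\ge1$. Set $\omega_k:=\varphi(2^k)$ and
\[
N(t):=\#\{k\ge0:\omega_k^2\ge 1/t\},\qquad
\Phi(t):=\sum_{k\ge0}\min(t,\omega_k^2t^2).
\]
We say that $\varphi$ is {\em regular} if there are $\theta\in(0,1)$ and $C$ such that
\begin{equation}\label{regular}
N(\lambda t)\le C\lambda^\theta N(t)\qquad(\lambda,t\ge1).
\end{equation}

\begin{theorem}\label{thm2}
Let $d\ge1$ and let $\varphi$ be a majorant.
\begin{enumerate}[(a)]
\item Suppose that $\sum_k\omega_k^2<\infty$ and $\mu\in\cM(\varphi)$. Then
\begin{equation}\label{modular}
|\{Mf>\alpha\}|\le C\int\Phi\bigl(|f|/\alpha\bigr)\qquad(\alpha>0),
\end{equation}
and $\mu$ differentiates all $f$ for which $\Phi(|f|)$ is locally integrable.
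\item Suppose that $\varphi$ is regular. Then $\sum_k\omega_k^2<\infty$, and $\Phi(t)\asymp tN(t)$ for $t\ge1$. Moreover, one measure $\mu\in\cM(\varphi)$ has the following property. Let $\Psi:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\Psi(0)=0$ and $\Psi(t)=o(\Phi(t))$ as $t\to\infty$. Then there is an integrable $f\ge0$, supported in $[0,1]^d$, that satisfies $\int\Psi(f)<\infty$ and \eqref{diverge}.
\end{enumerate}
\end{theorem}

\noindent{\em Remarks:}
\begin{enumerate}[1.]
\item The class $\cM_a$ is $\cM(\varphi_a)$, where
\begin{equation}\label{logscale}
\varphi_a(t):=(1+\log_2t)^{-a},\qquad N(t)=\lfloor t^{1/(2a)}\rfloor.
\end{equation}
This majorant is regular when $a>1/2$, with $\theta=1/(2a)$.
\item For $\varphi(t)=\exp(-(\log t)^\beta)$ with $0<\beta<1$, the optimal class is $L(\log L)^{1/\beta}$.
\item We do not decide the narrow range in which $\sum_k\omega_k^2=\infty$ but $k\omega_k^2\to0$. An example is $\omega_k\asymp(k\log k)^{-1/2}$.
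\end{enumerate}

\subsection{Proof overview and layout of the article}

\begin{enumerate}[1.]
\item {\em Part I (Sections \ref{s-block}--\ref{s-proofs}).} The building block is a set of $q$ points on the circle whose Fourier coefficients are of order $q^{-1/2}$. It comes from Bose's Sidon set \cite{Bose}; such sets are used for power sum problems in \cite{Mo}. In characteristic two it can be made invariant under doubling. Hence one block of binary digits serves a number of dyadic scales comparable to its length, and no logarithm is lost.

Measures built from independent digit blocks at separated scales go back to Lyons \cite{Ly}. We use the device of Pramanik and Zhang \cite{PZ} of placing uniformly distributed digits in front of each structured block. Section \ref{s-props} states the five propositions that we need, and Section \ref{s-proofs} deduces the theorems from them.
\item {\em Part II (Sections \ref{s-decay} and \ref{s-lower}).} Here we prove the Fourier decay and the lower bounds for $M$. At an endpoint, one stage of the construction contributes only a bounded amount. We show that any test function can be shrunk and reused inside a later stage, so that these contributions add up.
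\item {\em Part III (Section \ref{s-upper}).} The inequality \eqref{modular} is proved by applying the Calder\'on--Zygmund decomposition at a different height for each band of frequencies.
\end{enumerate}

Throughout, $\T=\R/\Z$, and $\|x\|$ is the distance from $x$ to $\Z$. Functions and sets on $\T$ are identified with periodic ones on $\R$. For a finite set $\cF\subset\Z$ we write $M_{\cF}f:=\max_{k\in\cF}A_k|f|$. The constants $c,C>0$, and those implied by $\lesssim$, may change from line to line. They never depend on the stage of the construction.

\part{The measures}

\section{A building block}\label{s-block}

Let $n\ge1$, and put
\[
q:=2^n,\qquad \ell:=2n,\qquad b:=2^\ell=q^2,\qquad Q:=b-1.
\]

\subsection{The digit set}

\begin{lemma}\label{l-digits}
There is a set $D\subset Q^{-1}\Z/\Z$ with $q$ elements and the following properties.
\begin{enumerate}[(a)]
\item The map $u\mapsto2u$ permutes $D$.
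\item For $w>0$, at most $2wq^2$ ordered pairs $u\ne u'$ in $D$ satisfy $\|u-u'\|\le w$.
\item $\bigl|\sum_{u\in D}e(hu)\bigr|\le q^{1/2}$ for every integer $h$ not divisible by $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ generate $\F_{q^2}^\times$, and set
\[
V:=\{x\in\F_{q^2}:x+x^q=1\},\qquad D:=\{m/Q:g^m\in V\}.
\]
The trace $x\mapsto x+x^q$ is an $\F_q$-linear map onto $\F_q$. Since the characteristic is two, its kernel is $\F_q$. Thus $V$ is a translate of $\F_q$ that does not contain $0$, and $\#D=q$. Squaring is injective and maps $V$ to itself. This gives (a).

If $z\notin\F_q$, then $V$ and $zV$ are non-parallel lines in the plane $\F_{q^2}$ over $\F_q$. So $z=x/x'$ for exactly one pair $x,x'\in V$. If $z\in\F_q^\times\setminus\{1\}$, taking traces shows that there is no such pair. In particular, the differences $u-u'$ with $u\neq u'$ are distinct non-zero multiples of $1/Q$. This gives (b).

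For (c), let $\chi(g^m):=e(hm/Q)$, which is a non-trivial character. Then
\[
\Bigl|\sum_{x\in V}\chi(x)\Bigr|^2=q+\sum_{z\notin\F_q}\chi(z)=q-\sum_{z\in\F_q^\times}\chi(z)\in\{1,q\}.\qedhere
\]
\end{proof}

\subsection{The associated random variable}

Fix a shift $\tau\in\T$. Let $u$ be uniform on $D$, and let $W$ be independent of $u$ and uniform on $[0,1)$. Put
\begin{equation}\label{defU}
X:=u+\tau,\qquad U:=b^{-1}\lfloor bX+W\rfloor \bmod 1.
\end{equation}
We regard $U$ as an element of $\{0,1/b,\dots,(b-1)/b\}$, that is, as a block of $\ell$ binary digits. Note that $\|U-X\|\le1/b$.

\begin{lemma}\label{l-round}
If $h$ is an integer not divisible by $b$, then $|\E\,e(hU)|\le Cq^{-1/2}$, where $C$ is absolute.
\end{lemma}

\begin{proof}
By periodicity we may assume $1\le|h|\le b/2$. Let $\Lambda(t):=\max(0,1-|t|)$, so that $\widehat\Lambda(t)=(\sin\pi t/\pi t)^2$. Averaging in $W$ and applying Poisson summation, we obtain
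\[
\E\,e(hU)=\E\sum_{j\in\Z}\Lambda(bX-j)\,e(hj/b)
=\sum_{m\in\Z}\widehat\Lambda(m+h/b)\,\E\,e\bigl((h+mb)X\bigr).
\]
The coefficients $\widehat\Lambda(m+h/b)$ are non-negative and sum to $1$. By Lemma \ref{l-digits}(c), the terms with $Q\nmid h+mb$ contribute at most $q^{-1/2}$.

In the other terms $m\equiv-h\pmod Q$, because $b\equiv1\pmod Q$. Hence
\[
|m|\ge\min(|h|,Q-|h|)\ge|h|/2,\qquad \widehat\Lambda(m+h/b)\le\frac{4h^2}{b^2m^2}.
\]
These terms contribute $O(|h|b^{-2})=O(b^{-1})$.
\end{proof}

\section{Construction of the measure}\label{s-constr}

In this section $d=1$. We work in one of two cases, each with its own parameter $\kappa\in(0,1/4]$:
\begin{itemize}
\item {\em Case I:} $\varphi$ is a regular majorant, and $\kappa:=(1-\theta)/4$;
\item {\em Case II:} $\varphi=\varphi_{1/2}$, so that $N(q)=q$, and $\kappa:=1/4$.
\end{itemize}

\subsection{Placing the blocks}

Fix an integer $\Gamma\ge1$. Since $\varphi$ decays more slowly than every power, $N(2^n)/n\to\infty$. For large $n$, with $q$ and $\ell$ as in Section \ref{s-block}, let
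\[
J_n:=\bigl\{j\in(\Gamma+1)\ell\,\Z:\ N(q)/8\le j\le N(q)/4-\ell\bigr\}.
\]
Then $\#J_n\ge N(q)/(10(\Gamma+1)\ell)$ for all large $n$. Choose an infinite set of {\em stages} $\cN=\{n_1<n_2<\cdots\}$, with $n_1$ large and
\[
N(2^{n_{i+1}})\ge2N(2^{n_i})+16\Gamma n_{i+1}\qquad(i\ge1).
\]
For $n\in\cN$ and $j\in J_n$, the digit positions $j+1,\dots,j+\ell$ form a {\em block}. All other positive integers are {\em free} positions. The blocks are disjoint, and a block of length $\ell$ is immediately preceded by at least $\Gamma\ell$ free positions.

To each block we attach a shift $\tau_j\in\T$, to be chosen in Lemma \ref{l-shifts}, and a random variable $U_j$ defined by \eqref{defU} with $\tau=\tau_j$. To each free position $i$ we attach a variable $\epsilon_i$ that is uniform on $\{0,1\}$. All these variables are independent. We define $\mu$ to be the law of
\[
Y:=\sum_{i\text{ free}}\epsilon_i2^{-i}+\sum_{n\in\cN}\sum_{j\in J_n}2^{-j}U_j\in[0,1],
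\]
and we write $S:=\supp\mu$.

\subsection{The scales of concentration}

For a stage $n$, put
\[
\cK_n:=\{j+s:\ j\in J_n,\ s\in\Z,\ 0\le s\le\kappa n\},\qquad \gamma_{j+s}:=2^s\tau_j,
\]
\[
\delta:=2q^{\kappa-2},\qquad w:=q^{2\kappa-2}.
\]
There is a constant $c_1>0$, independent of $n$, such that
\begin{equation}\label{sizes}
c_1N(q)\le\#\cK_n\le N(q).
\end{equation}
Also $\delta/w\to0$ as $n\to\infty$.

\begin{lemma}\label{l-conc}
Let $k\in\cK_n$. Then
\begin{align}
&\dist_{\T}(2^ky,D+\gamma_k)\le\delta\quad\text{for every }y\in S,\label{conc1}\\
&\mu\{y:\|2^ky-u-\gamma_k\|\le\delta\}\ge1/q\quad\text{for every }u\in D.\label{conc2}
\end{align}
\end{lemma}

\begin{proof}
Write $k=j+s$. Let $u_j$ be the uniformly distributed element of $D$ from which $U_j$ is built. Modulo one, $2^jY$ differs from $U_j$ by at most $1/b$, so $\|2^jY-u_j-\tau_j\|\le2/b$. Hence
\[
\|2^kY-2^su_j-\gamma_k\|\le2^{s+1}/b\le\delta.
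\]
By Lemma \ref{l-digits}(a), $2^su_j$ is again uniform on $D$. This proves \eqref{conc2}. It also proves \eqref{conc1} for $\mu$-almost every $y$, and hence on $S$, because the condition is closed.
\end{proof}

\subsection{Choosing the shifts}

Call a member of a finite indexed family in $\T$ {\em isolated} if its distance from every other member exceeds $w$.

\begin{lemma}\label{l-shifts}
The shifts can be chosen so that the following holds at every sufficiently late stage $n$.
\begin{enumerate}[(a)]
\item In Case I, consider the family formed by $0$ and the points $-(u+\gamma_k)$, for $(u,k)\in D\times\cK_n$. At least $q\,\#\cK_n/2$ of the latter points are isolated.
\item In Case II, consider the family formed by the points $u\in D$ and the points $-\gamma_k$, for $k\in\cK_n$. All but $O(q^{1/2})$ of its members are isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $\tau_j$, $j\in J_n$, independently and uniformly in $\T$. Then each $\gamma_k$ is uniform on $\T$, and so is $\gamma_k-\gamma_{k'}$ when $k\ne k'$. The number of non-isolated members is at most the number of ordered pairs at distance at most $w$. We bound the expectation of that number.

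In Case I, put $K:=\#\cK_n$. By Lemma \ref{l-digits}(b), pairs with the same $k$ contribute at most $2Kq^{2\kappa}=o(qK)$. All other pairs contribute $O(w(qK)^2)$. This is also $o(qK)$, since \eqref{regular} gives
\[
wqK\lesssim q^{2\kappa-1+\theta}=q^{-2\kappa}.
\]
In Case II we have $w=q^{-3/2}$, and the family has at most $2q$ members. Pairs within $D$ contribute at most $2q^{1/2}$, and all other pairs contribute $O(wq^2)=O(q^{1/2})$.

In either case, fix shifts for which the count does not exceed its expectation.
\end{proof}

\section{The main propositions}\label{s-props}

The first four propositions concern the measure $\mu$ of Section \ref{s-constr}. They are proved in Part II.

\subsection{Fourier decay and ball condition}

\begin{proposition}\label{p-decay}
In both cases, $|\widehat\mu(\xi)|\lesssim\varphi(\xi^2)$ for $|\xi|\ge1$. Moreover, $\mu(I)\lesssim|I|^{\Gamma/(\Gamma+1)}$ for every interval $I$.
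\end{proposition}

\subsection{Lower bounds}

\begin{proposition}\label{p-single}
In Case I, let $I_n$ be the open arc of length $w$ centred at $0\in\T$. At every sufficiently late stage,
\[
\bigl|\{x\in\T:M_{\cK_n}1_{I_n}(x)\ge1/q\}\bigr|\ge c\,qN(q)\,|I_n|.
\]
\end{proposition}

\begin{proposition}\label{p-strong}
In Case I, with $\varphi=\varphi_a$ and $a>1/2$, the ratio $\|M_{\cF}f\|_{p_a}/\|f\|_{p_a}$ is unbounded as $\cF$ ranges over finite subsets of $\Z$ and $f$ over non-zero, non-negative functions in $C_c(\R)$.
\end{proposition}

For an open set $E$ and a finite set $\cF\subset\Z$, define
\[
H_{\cF}(E):=\{x:\ x+2^kS\subset E\text{ for some }k\in\cF\}.
\]
This set is open, and it is bounded if $E$ is.

\begin{proposition}\label{p-sets}
In Case II, the ratio $|H_{\cF}(E)|/|E|$ is unbounded as $\cF$ ranges over finite subsets of $\Z$ and $E$ over non-empty bounded open subsets of $\R$.
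\end{proposition}

\subsection{The upper bound}

The last proposition concerns arbitrary measures on $\R^d$. It is proved in Part III.

\begin{proposition}\label{p-upper}
If $\varphi$ is a majorant with $\sum_k\omega_k^2<\infty$, then \eqref{modular} holds for every $\mu\in\cM(\varphi)$.
\end{proposition}

\section{Conditional proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s-proofs}

\subsection{Two preliminary observations}

The first is the standard random translation argument; compare \cite{St}.

\begin{lemma}\label{l-cover}
Let $H\subset\T$ have positive measure, and let $i\ge1$. There are at most $(i+1)/|H|$ translates of $H$ whose union has measure at least $1-e^{-i}$.
\end{lemma}

\begin{proof}
Take $T=\lceil i/|H|\rceil$ independent uniform translates. The expected uncovered measure is $(1-|H|)^T\le e^{-i}$.
\end{proof}

The second observation reduces the counterexamples to $d=1$. Let $\mu_d$ be the product of $\mu$ with Lebesgue measure on $[0,1]^{d-1}$. If $|\xi|\ge d$, some coordinate satisfies $|\xi_i|\ge|\xi|^{1/2}$. If $i=1$, Proposition \ref{p-decay} gives $|\widehat{\mu_d}(\xi)|\lesssim\varphi(|\xi|)$. Otherwise $|\widehat{\mu_d}(\xi)|\lesssim|\xi|^{-1/2}\lesssim\varphi(|\xi|)$. So $\mu_d\in\cM(\varphi)$. The ball condition of order $d-\eta$ follows on taking $\Gamma$ large. On functions of $x_1$ alone, the averages of $\mu_d$ coincide with those of $\mu$.

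\subsection{Propositions \ref{p-decay}, \ref{p-single} and \ref{p-upper} imply Theorem \ref{thm2}}

\begin{proof}[Proof of part (a)]
The inequality is Proposition \ref{p-upper}. The function $\Phi$ is non-decreasing and satisfies
\begin{equation}\label{Phi}
\Phi(t)\le\Phi(1)t^2,\qquad \Phi(\lambda t)\le\lambda^2\Phi(t)\ \ (\lambda\ge1),\qquad \Phi(t)\ge t\ \ (t\ge1).
\end{equation}
Differentiation is a local property, so let $f$ have compact support and $\int\Phi(|f|)<\infty$. Fix $\alpha>0$. Truncate $f$ at a large height and approximate the truncation in $L^2$. By \eqref{Phi}, this gives $g\in C_c$ for which $\int\Phi(|f-g|/\alpha)$ is as small as we wish. Since $A_kg\to g$ uniformly,
\[
\limsup_{k\to-\infty}|A_kf-f|\le M(f-g)+|f-g|.
\]
By \eqref{modular} and Chebyshev's inequality, the left side exceeds $2\alpha$ only on a null set.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $t\ge1$. Exactly $N(t)$ terms of the series $\Phi(t)$ equal $t$. For $j\ge1$, at most $N(2^jt)$ terms have $2^{j-1}t<\omega_k^{-2}\le2^jt$, and each of them is at most $2^{1-j}t$. So \eqref{regular} gives $\Phi(t)\asymp tN(t)$. In particular $\sum_k\omega_k^2=\Phi(1)<\infty$.

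Take the measure of Case I. Since $N(t)\to\infty$, we may replace $\Psi(t)$ by $\Psi(t)+t$. For fixed $i\ge1$, \eqref{regular} shows that $\Psi(iq)=o(qN(q))$ as $q\to\infty$. So we can choose a late stage $n$, with $q=q_i$, such that
\[
(i+1)\Psi(iq_i)\le2^{-i}q_iN(q_i).
\]
Apply Lemma \ref{l-cover} to the set in Proposition \ref{p-single}. Let $G_i\subset\T$ be the union of the corresponding translates of $I_n$. Then
\[
|G_i|\lesssim\frac{i+1}{q_iN(q_i)},
\]
and $M_{\cK_n}1_{G_i}\ge1/q_i$ outside a set of measure at most $e^{-i}$.

Replace the periodic set $G_i$ by $2^{-m}G_i$, where $m=i+\max\cK_n$. This preserves both measure bounds, and all the scales used become at most $-i$. Put $f_0:=\sup_i iq_i1_{G_i}$. Since $\sum_i|G_i|<\infty$, almost every point lies in finitely many $G_i$. Hence
\[
\int_{\T}\Psi(f_0)\le\sum_i\Psi(iq_i)|G_i|<\infty.
\]
By the Borel--Cantelli lemma, for almost every $x$ and all large $i$ there is $k\le-i$ with $A_kf_0(x)\ge i$. The measure $\mu_d$ and the function $f(x):=f_0(x_1)1_{[0,1]^d}(x)$ have the required properties.
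\end{proof}

\subsection{Propositions \ref{p-decay}--\ref{p-upper} imply Theorem \ref{thm1}}

\begin{proof}[Proof of part (a)]
By \eqref{logscale} and Theorem \ref{thm2}(b), $\Phi(t)\asymp t^{p_a}$ for $t\ge1$. For $t\le1$ we have $\Phi(t)\lesssim t^2\le t^{p_a}$, because $p_a<2$. Theorem \ref{thm2}(a) now gives the weak type bound and differentiation. Marcinkiewicz interpolation with $L^\infty$ gives boundedness for $p>p_a$.
\end{proof}

\begin{proof}[Proof of part (b)]
Take $\mu_d$ in Case I, with $\varphi=\varphi_a$. The function $f$ is supplied by the proof of Theorem \ref{thm2}(b), with $\Psi(t)=t^{p_a}/\log(2+t)$. Unboundedness on $L^{p_a}$ is Proposition \ref{p-strong} when $d=1$. When $d>1$, multiply its test functions by the indicator of $[0,T]^{d-1}$ in the other variables, and let $T\to\infty$ with $\cF$ fixed.
\end{proof}

\begin{proof}[Proof of part (c)]
Since $\cM_{1/2}\subset\cM_a$, it suffices to use the measure of Case II. Fix $\varepsilon'>0$. For each $i\ge1$, Proposition \ref{p-sets} provides $E$ and $\cF$ with
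\[
|H_{\cF}(E)|\ge(i+1)2^i|E|/\varepsilon'.
\]
After dilating by a small power of two, we may assume that $\max\cF\le-i$ and that $E\cup H_{\cF}(E)\subset(-\frac12,\frac12)$. Regard these sets as subsets of $\T$, and apply Lemma \ref{l-cover} to $H_{\cF}(E)$. The union $G_i$ of the corresponding translates of $E$ is open and satisfies
\[
|G_i|\le2^{-i}\varepsilon',\qquad |H_{\cF}(G_i)|\ge1-e^{-i}.
\]
The periodic open set $G(\varepsilon'):=\bigcup_iG_i$ has measure at most $\varepsilon'$ in each period. By the Borel--Cantelli lemma, almost every $x$ satisfies $x+2^kS\subset G(\varepsilon')$ for infinitely many $k<0$.

Finally, choose positive numbers $\varepsilon_z$, $z\in\Z^d$, with sum less than $\varepsilon$, and put
\[
G:=\bigcup_{z\in\Z^d}\bigl(G(\varepsilon_z)\times\R^{d-1}\bigr)\cap\bigl(z+(0,1)^d\bigr).
\]
This set has the stated property for $\mu_d$. In particular, $\limsup_{k\to-\infty}A_k1_G=1$ almost everywhere in $\R^d$, which gives the remaining assertions.
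\end{proof}

\part{Properties of the measures}

\section{Fourier decay and the ball condition}\label{s-decay}

\begin{proof}[Proof of Proposition \ref{p-decay}]
By independence, $\widehat\mu$ is a product of factors of modulus at most one. A run of free positions $r+1,\dots,r'$ contributes a factor of modulus
\[
R_{r,r'}(\xi)=\frac{|\sin(\pi2^{-r}\xi)|}{2^{r'-r}\,|\sin(\pi2^{-r'}\xi)|}.
\]
It suffices to treat large $|\xi|$. Let $j<j'$ be the consecutive elements of $\bigcup_{n\in\cN}J_n$ with
\[
2^{j-1}<|\xi|\le2^{j'-1}.
\]
Let $q,\ell,b$ be the parameters of the stage containing $j$, and write $N=N(q)$. Put $\zeta:=2^{-j}\xi$, and let $h$ be an integer nearest to $\zeta$. Since $|\zeta|>1/2$, we have $h\ne0$.

We keep only three factors: the block at $j$, the $\ell$ free positions before it, and all the free positions between it and the next block. The inequality $|\sin\pi t|\ge2\|t\|$ gives
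\begin{equation}\label{runs}
R_{j-\ell,j}(\xi)\le\min\Bigl(1,\frac1{2b|\zeta-h|}\Bigr),\qquad
R_{j+\ell,j'}(\xi)\le\frac{b\,|\sin(\pi\zeta/b)|}{2|\zeta|}.
\end{equation}

Suppose first that $b\nmid h$. Since $0\le U_j<1$, Lemma \ref{l-round} yields
\[
|\E\,e(\zeta U_j)|\le Cq^{-1/2}+2\pi|\zeta-h|.
\]
Multiplying by the first bound in \eqref{runs}, we get $|\widehat\mu(\xi)|\le Cq^{-1/2}+\pi/b$.

Suppose next that $b\mid h$. Then $|\sin(\pi\zeta/b)|\le\pi/(2b)$ and $|\zeta|\ge b/2$. The second bound in \eqref{runs} gives $|\widehat\mu(\xi)|\le\pi/(2b)$.

In either case, the second bound in \eqref{runs} also gives $|\widehat\mu(\xi)|\le2^{j+\ell}/|\xi|$. Since $j+\ell\le N/4$, we conclude that
\[
|\widehat\mu(\xi)|\lesssim\min\bigl(q^{-1/2},\,2^{N/4}/|\xi|\bigr).
\]
If $\xi^2\le2^{N-1}$, the definition of $N$ shows that $q^{-1/2}\le\varphi(2^{N-1})\le\varphi(\xi^2)$. If $\xi^2>2^{N-1}$, then $2^{N/4}/|\xi|\lesssim|\xi|^{-1/2}\lesssim\varphi(\xi^2)$. This proves the Fourier estimate.

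Each block of length $\ell$ is preceded by its own run of $\Gamma\ell$ free positions. So at least $\Gamma m/(\Gamma+1)$ of the first $m$ positions are free. A dyadic interval of length $2^{-m}$ therefore has mass at most $2^{-\Gamma m/(\Gamma+1)}$. The ball condition follows.
\end{proof}

\section{Lower bounds for the maximal operator}\label{s-lower}

\subsection{Proof of Proposition \ref{p-single}}

At a late stage $\delta<w/4$. If $x$ is within $w/4$ of $-(u+\gamma_k)$, then \eqref{conc2} gives $A_k1_{I_n}(x)\ge1/q$. By Lemma \ref{l-shifts}(a), at least $q\,\#\cK_n/2$ of these arcs are pairwise disjoint. Each has length $w/2$, so the claim follows from \eqref{sizes}. \qed

\subsection{Proof of Proposition \ref{p-strong}}

Write $p=p_a$, so that $N(q)=\lfloor q^{p-1}\rfloor$. Let $B$ be the supremum of $\int(M_{\cF}f)^p/\int f^p$ over the pairs $(\cF,f)$ in the statement. Suppose that $B<\infty$.

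Let $g\ge0$ be continuous and periodic. Multiply $g$ by a continuous cutoff that equals $1$ on $[0,T]$ and vanishes outside $[-1,T+1]$. Letting $T\to\infty$, we find that
\begin{equation}\label{transfer}
\int_{\T}(M_{\cF'}g)^p\le B\int_{\T}g^p\quad\text{for every finite }\cF'\subset\Z.
\end{equation}

Fix $\varepsilon>0$, and choose $f$ and $\cF$ with $\int f^p=1$ and $\int(M_{\cF}f)^p\ge B-\varepsilon$. Choose $R$ so that $f$ and $M_{\cF}f$ are supported in $(-R,R)$. Choose $\rho>0$ so small that
\[
f^-(x):=\min_{|t|\le\rho}f(x+t)\quad\text{satisfies}\quad\int(f^-)^p\ge\tfrac12.
\]
For a stage $n$, define the integer $m$ by
\begin{equation}\label{defm}
w/4<2^{-m}R\le w/2.
\end{equation}
Then $2^m\delta<4R\delta/w\le\rho$ once $n$ is large. Put
\[
g(x):=\sum_{i\in\Z}f\bigl(2^m(x-i)\bigr),\qquad\cF':=(\cF-m)\cup\cK_n.
\]
The summands have disjoint supports, so $\int_{\T}g^p=2^{-m}$.

For $|x|<w/2$ we have two lower bounds. The scales in $\cF-m$ give
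\[
M_{\cF'}g(x)\ge M_{\cF}f(2^mx).
\]
For $u\in D$ and $k\in\cK_n$, the estimate \eqref{conc2} gives
\[
M_{\cF'}g(x-u-\gamma_k)\ge q^{-1}f^-(2^mx).
\]
The open arcs of radius $w/2$ about $0$ and about the isolated points $-(u+\gamma_k)$ are pairwise disjoint. Integrating over them, and using Lemma \ref{l-shifts}(a) and \eqref{transfer}, we obtain
\[
B\ge B-\varepsilon+\tfrac14q^{1-p}\,\#\cK_n\ge B-\varepsilon+c_1/8.
\]
The constant $c_1$ from \eqref{sizes} does not depend on $\varepsilon$. Taking $\varepsilon<c_1/8$ gives a contradiction. \qed

\subsection{Proof of Proposition \ref{p-sets}}

Let $B$ be the supremum of the ratios in the statement, and suppose that $B<\infty$. Intersecting a periodic open set $\widetilde E$ with $(0,T)$ and letting $T\to\infty$, we obtain
\begin{equation}\label{transfer2}
|H_{\cF'}(\widetilde E)|\le B|\widetilde E|\quad\text{for every finite }\cF'\subset\Z,
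\end{equation}
where both measures are taken in $\T$.

Fix $\varepsilon>0$, and choose $E$ and $\cF$ so that $H:=H_{\cF}(E)$ satisfies $|H|\ge(B-\varepsilon)|E|$. Choose $R$ with $E\cup H\subset(-R,R)$. Choose $\rho>0$ so small that
\[
E^-:=\{x:[x-\rho,x+\rho]\subset E\}\quad\text{satisfies}\quad|E^-|\ge|E|/2.
\]
At a late stage $n$, define $m$ by \eqref{defm}, so that again $2^m\delta\le\rho$. Put
\[
\widetilde E:=D+2^{-m}E\subset\T,\qquad\cF':=(\cF-m)\cup\cK_n.
\]
Then $|\widetilde E|\le q2^{-m}|E|$.

The set $H_{\cF'}(\widetilde E)$ contains $u+2^{-m}H$ for every $u\in D$, by scaling. It also contains $-\gamma_k+2^{-m}E^-$ for every $k\in\cK_n$. To see this, let $x\in E^-$ and $y\in S$. By \eqref{conc1}, we have $2^ky\equiv u+\gamma_k+t\pmod 1$ for some $u\in D$ and $|t|\le\delta$. Hence
\[
-\gamma_k+2^{-m}x+2^ky\equiv u+2^{-m}(x+2^mt)\in\widetilde E.
\]

Each of these pieces lies in the open arc of radius $w/2$ about the corresponding point $u$ or $-\gamma_k$. The pieces attached to isolated points are therefore pairwise disjoint. Lemma \ref{l-shifts}(b) and \eqref{transfer2} give
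\[
Bq|E|\ge\bigl(q-O(q^{1/2})\bigr)|H|+\tfrac12\bigl(\#\cK_n-O(q^{1/2})\bigr)|E|.
\]
In Case II we have $\#\cK_n\ge c_1q$. Divide by $q|E|$ and let $n\to\infty$ along $\cN$. This yields $B\ge B-\varepsilon+c_1/2$, which is false for small $\varepsilon$. \qed

\part{The maximal inequality}

\section{Proof of Proposition \ref{p-upper}}\label{s-upper}

Let $\nu$ be the reflection of $\mu$. For a measure or integrable kernel $\sigma$, let $\sigma^{(k)}$ be the dilate with Fourier transform $\widehat\sigma(2^k\xi)$. Then $A_kf=f*\nu^{(k)}$. We write $M_{\rm HL}$ for the Hardy--Littlewood maximal operator.

\subsection{Decomposition of the measure}

Fix a smooth function $\chi$ with $0\le\chi\le1$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $P$ range over $1,2,4,8,\dots$, and define
\[
\widehat{\sigma_0}(\xi):=\widehat\nu(\xi)\chi(\xi/2),\qquad
\widehat{\sigma_P}(\xi):=\widehat\nu(\xi)\bigl[\chi(2^{-2P}\xi)-\chi(2^{-P}\xi)\bigr].
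\]
These multipliers sum to $\widehat\nu$. Since $\sigma_0$ is a Schwartz function,
\begin{equation}\label{low}
\sup_k|f*\sigma_0^{(k)}|\lesssim M_{\rm HL}f.
\end{equation}

\begin{lemma}\label{l-kernels}
The following estimates hold.
\begin{enumerate}[(a)]
\item For any functions $g_P\in L^2$,
\[
\sum_k\Bigl\|\sum_Pg_P*\sigma_P^{(k)}\Bigr\|_2^2\lesssim\sum_PP\omega_P^2\|g_P\|_2^2.
\]
\item Let $v$ be supported in a cube $I$ and have integral zero. Let $I^*$ be the concentric ball of radius $2\operatorname{diam}I$. Then
\[
\sum_k\int_{\R^d\setminus I^*}|v*\sigma_P^{(k)}|\lesssim P\|v\|_1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplier $\widehat{\sigma_P}$ is $O(\omega_P)$ and is supported in $2^P\le|\xi|\le2^{2P+1}$. A given frequency lies in at most three of these annuli. For fixed $P$ and $\xi$, at most $P+2$ of the points $2^k\xi$ lie in the annulus. Plancherel's theorem gives (a).

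For (b), note that $\nu$ is a compactly supported probability measure, and that $\sigma_P$ is its convolution with a difference of two dilates of a fixed Schwartz function. Therefore
\[
\int(1+|x|)\,|\sigma_P(x)|\,dx\lesssim1,\qquad\|\nabla\sigma_P\|_1\lesssim4^P.
\]
Let $h\ne0$ and $r_k:=2^{-k}|h|$. After rescaling, these bounds give
\[
\int_{|x|\ge2|h|}\bigl|\sigma_P^{(k)}(x-h)-\sigma_P^{(k)}(x)\bigr|\,dx\lesssim\min\bigl(4^Pr_k,\,1,\,r_k^{-1}\bigr).
\]
The right side has sum $O(P)$ over $k\in\Z$. Integrating against $|v|$, and using $\int v=0$, proves (b).
\end{proof}

\subsection{Decomposition of the function}

By homogeneity and \eqref{Phi}, it suffices to prove that
\[
|\{Mf>4\}|\lesssim\int\Phi(f)\qquad(f\ge0).
\]
By monotone convergence we may assume that $f$ is bounded and compactly supported. Since $M(f1_{\{f\le1\}})\le1$, we may further assume that $f>1$ wherever $f\ne0$, provided we estimate $|\{Mf>3\}|$ instead. Then $\|f\|_1\le\int\Phi(f)$.

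For each $P$, let $\lambda_P:=\omega_P^{-2}\ge1$. Apply the Calder\'on--Zygmund decomposition to $f1_{\{f>\lambda_P\}}$ at height $\lambda_P$, and add $f1_{\{f\le\lambda_P\}}$ to the good part. We obtain
\[
f=g_P+v_P,\qquad v_P=\sum_Iv_{P,I}.
\]
Each $v_{P,I}$ has integral zero and is supported in a cube $I$ on which the average of $f$ exceeds $\lambda_P$. With $F_P:=\int\min(f,\omega_P^2f^2)$, the usual estimates read
\begin{align}
\omega_P^2\|g_P\|_2^2&\lesssim\omega_P^2\int_{\{f\le\lambda_P\}}f^2+\int_{\{f>\lambda_P\}}f=F_P,\label{good}\\
\sum_I\|v_{P,I}\|_1&\le2\int_{\{f>\lambda_P\}}f\le2F_P.\label{bad}
\end{align}
Since $f$ is bounded, $v_P=0$ for all large $P$. Since $\omega_k$ is non-increasing,
\begin{equation}\label{condense}
\sum_PPF_P\le2\int\sum_{k\ge1}\min(f,\omega_k^2f^2)\le2\int\Phi(f).
\end{equation}

\subsection{Conclusion of the proof}

Let $\Omega$ be the union of the balls $I^*$, over all $P$ and all the corresponding cubes $I$. The average of $f$ over each such cube exceeds $1$. Hence $\Omega\subset\{M_{\rm HL}f>c_d\}$ for a dimensional constant $c_d>0$, and $|\Omega|\lesssim\|f\|_1$.

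Almost everywhere,
\[
Mf\le\sup_k|f*\sigma_0^{(k)}|
+\Bigl(\sum_k\Bigl|\sum_Pg_P*\sigma_P^{(k)}\Bigr|^2\Bigr)^{1/2}
+\sum_P\sum_k|v_P*\sigma_P^{(k)}|.
\]
By \eqref{low}, the first term exceeds $1$ on a set of measure $O(\|f\|_1)$. By Lemma \ref{l-kernels}(a) and \eqref{good}, the square of the $L^2$ norm of the second term is $O(\sum_PPF_P)$. By Lemma \ref{l-kernels}(b) and \eqref{bad}, the integral of the third term over $\R^d\setminus\Omega$ is also $O(\sum_PPF_P)$. Chebyshev's inequality and \eqref{condense} now give
\[
|\{Mf>3\}|\lesssim\|f\|_1+\sum_PPF_P\lesssim\int\Phi(f).
\]
This proves Proposition \ref{p-upper}, and completes the proofs of Theorems \ref{thm1} and \ref{thm2}. \qed

\end{document}
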